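\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[totalwidth=160mm, totalheight=247mm]{geometry}
\usepackage{enumitem}
\setlist{noitemsep}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\frakP}{\mathfrak P}
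\newcommand{\mcF}{\mathcal F}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\rH}{\widetilde H}

\title{\textbf{The homotopy type of \\ arithmetical discrete hyperplanes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An arithmetical discrete hyperplane is the set of integer points lying between two parallel hyperplanes of $\bbR^d$.
The fully subtractive algorithm is known to compute the thickness at which this set becomes connected.
We show that the same algorithm governs the whole topology of the cubical complex spanned by this set.
For every dimension, normal vector, intercept and thickness, each connected component is homotopy equivalent to a wedge of spheres.
The algorithm yields $d-1$ numbers whose partial sums are the critical thicknesses for connectedness, simple connectedness, and all the higher degrees of connectedness.
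For totally irrational normal vectors, these numbers give a closed formula for the density of every Betti number.
For normal vectors in the Kraaikamp--Meester set and zero intercept, the hyperplane is contractible at each of its $d-1$ critical thicknesses.
\end{abstract}

\section{Introduction}

Our subject is the topology of the arithmetical discrete hyperplanes
\[
\frakP(\bfv,\mu,\omega)=\{\bfx\in\bbZ^d : 0\leq\langle\bfx,\bfv\rangle+\mu<\omega\}.
\]
Such a set spans a cubical complex $X(\bfv,\mu,\omega)$, whose edges join the points at distance $1$ (see Definition~\ref{def:plane}).
As the thickness $\omega$ grows from $0$ to the standard value $\|\bfv\|_1$, this complex goes from a set of isolated points to a topological hyperplane.
We describe what happens in between.

The standard case is well understood~\cite{Fra96,AAS97}.
For thinner hyperplanes, the results that we know of concern the adjacency graph.
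Brimkov and Barneva~\cite{BB04} asked for the thickness at which a discrete plane becomes connected,
and it was shown in~\cite{JT09,DJT09} that the fully subtractive algorithm computes it.
Berth\'e, Jamet, Jolivet and Proven\c cal~\cite{BJJP13} determined which planes of $\bbZ^3$ with zero intercept are connected at exactly this thickness.
The difficult case is that of a set $\mcF_3$ of normal vectors, which comes from percolation theory and has measure zero~\cite{MN89,KM95}.
Their theorem was extended to every dimension in~\cite{DPV14}, and a criterion for nonzero intercepts was given in~\cite{DLV19}.

We prove that the connecting thickness is the first of $d-1$ numbers $\theta_1\geq\dots\geq\theta_{d-1}$, all computed by the algorithm, which control the topology in every degree.
The results are as follows.
\begin{itemize}
\item For all values of the parameters, each component of $X(\bfv,\mu,\omega)$ is homotopy equivalent to a wedge of spheres.
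In particular, fundamental groups are free and homology has no torsion (Theorem~\ref{thm:main}).
\item The homotopy groups $\pi_0,\dots,\pi_k$ vanish as soon as $\omega$ exceeds $\Omega_k=\theta_1+\dots+\theta_{k+1}$,
whereas the $k$th reduced homology group is nonzero for $\Omega_{k-1}<\omega<\Omega_k$ (Theorem~\ref{thm:main}; for rational $\bfv$ the intercept is normalized to $0$).
Thus $\theta_1+\theta_2$ is the critical thickness for simple connectedness.
\item If $\bfv$ is totally irrational, the density of every Betti number is an explicit piecewise linear function of $\omega$, of $\bfv$ and of the $\theta_i$ (Theorem~\ref{thm:betti}).
\item If $\bfv\in\mcF_d$ and $\mu=0$, the complex is contractible at each of the $d-1$ critical thicknesses (Theorem~\ref{thm:critical}).
Between two consecutive ones, it is a wedge of infinitely many spheres of a single dimension.
\end{itemize}
We also decide whether $\pi_0,\dots,\pi_k$ vanish at $\omega=\Omega_k$ itself, except in one case which concerns a null set of normal vectors (Remark~\ref{rem:left}).
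For $k=0$ and $\mu=0$ there is no exception, and we recover the theorems of~\cite{BJJP13,DPV14} without using them.

Our main tool is a complex of dimension at most $d-1$, the \emph{shadow}, attached to each state of the algorithm.
In Section~\ref{sec:split} we show that a subtraction leaves the shadow unchanged,
and that the other operations of the algorithm split off explicit families of spheres.
This does not simplify the critical hyperplanes with normal vector in $\mcF_d$.
They are treated in Section~\ref{sec:critical}, where each subtraction is realized by a monotone map of $\bbZ^d$ which is a simplicial homotopy equivalence.
The two constructions are put together in Section~\ref{sec:main}.

Several ingredients come from earlier work.
On graphs, Section~\ref{sec:split} is a variant of the reduction of~\cite{JT09,DJT09}.
The digits of Section~\ref{sec:critical} are those of the numeration system of~\cite{DPV14,DLV19}.
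The probability vector $\bfu$ used there appears in a proof of rational independence in~\cite{BJJP13}, itself inspired by Avila and Delecroix~\cite{AD19}.
Lemma~\ref{lem:grid} is a special case of the results of~\cite{GT13,IK13} on polyhedral products,
and Lemma~\ref{lem:late} follows the idea of the wedge lemma of~\cite{ZZ93}.

\section{Basic notions and notation}

\subsection{Discrete hyperplanes and cubical complexes}

Let $d\geq2$, let $(\bfe_i)$ be the canonical basis, and let $\one=(1,\dots,1)$.
Given numbers $c_i$ and a set of indices $S$, we write $c(S)=\sum_{i\in S}c_i$.
A \emph{cell} is a cube $[\bfx,S]=\bfx+\sum_{i\in S}[0,1]\,\bfe_i$, where $\bfx$ is an integer point.
A \emph{cubical complex} is a set of cells which is closed under taking faces; we identify it with its union.

\begin{defi}[Arithmetical discrete hyperplane~\cite{Rev91,AAS97}]
\label{def:plane}
Let $\bfv\in\bbR^d_{>0}$, $\mu\in\bbR$ and $\omega>0$.
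The \emph{height} of $\bfx\in\bbZ^d$ is $h(\bfx)=\langle\bfx,\bfv\rangle+\mu$,
and $\frakP(\bfv,\mu,\omega)$ is the set of points with height in $[0,\omega)$.
The cells having all their vertices in this set form the complex
\[
X(\bfv,\mu,\omega)=\big\{[\bfx,S] : 0\leq h(\bfx),\ h(\bfx)+v(S)<\omega\big\}.
\]
\end{defi}

Taking positive entries is no restriction: signs are changed by reflections, and a zero entry multiplies the complex by $\bbR$.
We call $\bfv$ \emph{rational} if its entries generate a group $g\bbZ$ with $g>0$.
Every nonempty hyperplane with such a normal vector is a translate of one with zero intercept and thickness $\omega-(\mu\bmod g)$,
so \emph{we assume that $\mu=0$ whenever $\bfv$ is rational}.
Otherwise we call $\bfv$ \emph{irrational} and we set $g=0$; the heights are then dense in $\bbR$.
In both cases $X(\bfv,\mu,\omega)$ is nonempty.

A nonempty space is \emph{$k$-connected} if $\pi_0,\dots,\pi_k$ are trivial.
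This differs from the use of the term for adjacency relations:
a plane is $2$-connected in the sense of~\cite{BJJP13} exactly when its complex is connected.

\subsection{The spectrum and the fully subtractive algorithm}

We need to keep track of the lattice basis behind the algorithm, and to let it go on when an entry vanishes.
A \emph{state} consists of a set $A\subseteq\{1,\dots,d\}$,
of linearly independent vectors $\bfb_i\in\bbZ^d$ ($i\in A$) whose \emph{entries} $a_i=\langle\bfb_i,\bfv\rangle$ are nonnegative,
of a \emph{pivot} $p\in A$ with $a_p>0$, and of a number $s\geq0$.

\begin{defi}[Fully subtractive algorithm]
Start from $A=\{1,\dots,d\}$, $\bfb_i=\bfe_i$, $s=0$, and a pivot $p$ for which $v_p$ is minimal.
As long as $|A|>1$, perform the following \emph{round}.
\begin{enumerate}
\item \emph{Subtraction.} Replace $\bfb_i$ by $\bfb_i-\bfb_p$ for all $i\neq p$, and $s$ by $s+a_p$.
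\item \emph{Change of pivot.} If the smallest positive entry $a_{p'}$ is less than $a_p$, make $p'$ the pivot.
\item \emph{Deletions.} Remove from $A$, one at a time, the indices $i$ with $a_i=0$.
\end{enumerate}
\end{defi}

The group generated by the entries never changes, and each subtraction lowers their sum by at least $a_p$.
Hence the algorithm halts if and only if $\bfv$ is rational, and the last entry is then $g$.
If $\bfv$ is irrational, then $s$ increases to a finite limit $\sigma=\sigma(\bfv)$, and $a_p$ tends to $0=g$.

The \emph{weight} of $i\in A\setminus\{p\}$ is $w_i=a_i+s$.
A deleted index keeps the weight $s$ that it had when it was deleted.
We thus have at all times a list of $d-1$ weights.
Subtractions and deletions do not change this list.
A change of pivot replaces the item $a_{p'}+s$ by $a_p+s$, so this item gains exactly what the entry of the pivot loses.
Each item of the list is therefore nondecreasing, and it has a limit.

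\begin{defi}[Spectrum, critical thicknesses]
The \emph{spectrum} $\theta_1\geq\dots\geq\theta_{d-1}>0$ of $\bfv$ is the list of the limits of the weights.
The \emph{critical thicknesses} are $\Omega_k=\theta_1+\dots+\theta_{k+1}$ for $0\leq k\leq d-2$. We set $\Omega_{-1}=0$.
\end{defi}

The following two facts hold at every state.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The sum of any $k+1$ weights is at most $\Omega_k$.
\item\label{W2} The total amount by which the weights will still increase is $a_p-g$.
\end{enumerate}
In particular $\Omega_{d-2}=\|\bfv\|_1-g$.

Assume that $\bfv$ is irrational.
The \emph{core} $C$ is the set of indices which are the pivot of infinitely many subtractions, and we set $m=|C|$.
Since $a_p\to0$, we have $m\geq2$, and $a_i\to0$ for all $i\in C$.
The other indices which are never deleted are called \emph{passive}, and they form a set $P$.
Their weights are eventually constant and at least $\sigma$.
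The spectrum thus consists, in this order, of the $|P|$ passive weights, of $m-1$ copies of $\sigma$, and of the weights of the deleted indices.

\begin{exam}
\label{ex:spectra}
For $\bfv=(8,9,11,12,14)$, the first round gives the entries $(8,1,3,4,6)$ and $s=8$.
The pivot then stays at the entry $1$, and deletions occur for $s=11,12,14,16$.
The spectrum is $(16,14,12,11)$.

For $\bfv=(1,\sqrt{13},\sqrt{17})$, five rounds give $s=4$ and the entries $\sqrt{17}-4$, $2\sqrt{13}-7$, $4-\sqrt{13}$.
The last one exceeds the sum of the others, so it is passive.
We get $\theta_1=8-\sqrt{13}$, which is the connecting thickness found in~\cite{BJJP13}, and $\theta_2=2\sqrt{13}+\sqrt{17}-7$.
\end{exam}

\begin{defi}[Kraaikamp--Meester set]
We let $\mcF_d$ be the set of irrational vectors whose core is $\{1,\dots,d\}$.
\end{defi}

For every irrational $\bfv$, after sufficiently many rounds, the vector $\mathbf a_C=(a_i)_{i\in C}$ belongs to $\mcF_m$ and satisfies $\sigma(\mathbf a_C)=\sigma(\bfv)-s$.
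For $\bfv\in\mcF_d$, this holds after any number of rounds.
The set $\mcF_m$ has Lebesgue measure zero for $m\geq3$ by~\cite{MN89,KM95}, so $m=2$ for almost every $\bfv$.

\begin{lemm}
\label{lem:Fd}
Let $\bfv\in\mcF_d$. Then $\theta_1=\dots=\theta_{d-1}=\sigma=\|\bfv\|_1/(d-1)$,
and the numbers $u_i=1-v_i/\sigma$ are positive with sum $1$.
\end{lemm}

\begin{proof}
All the weights tend to $\sigma$, and their sum tends to $\|\bfv\|_1$.
Since $a_i\to0$, the number $v_i$ is the sum of the $a_p$ over the subtractions with $p\neq i$, whereas $\sigma$ is their sum over all subtractions.
Hence $v_i<\sigma$. Finally $\sum u_i=d-(d-1)=1$.
\end{proof}

\begin{rema}
The usual definition of $\mcF_d$ asks that all the numbers $\delta_i=a(A)/(d-1)-a_i$ remain positive.
Ours implies it by Lemma~\ref{lem:Fd}.
Conversely, under that condition $a_i=\sum_{j\neq i}\delta_j>0$, so nothing is deleted.
Moreover $\delta_j$ is constant as long as $j$ is not the pivot, so a passive index $j$ would prevent $a_p\geq\delta_j$ from tending to $0$.
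\end{rema}

\subsection{Wedges of spheres}

We say that $Y$ is obtained from a nonempty complex $Y'$ by \emph{adding spheres} if, up to homotopy equivalence,
it results from $Y'$ by adding isolated points (counted as $0$-spheres) and then attaching spheres of positive dimension, each at one point.
This relation is transitive.
The reduced homology $\rH_k(Y)$ is then the direct sum of $\rH_k(Y')$ and of one copy of $\bbZ$ for each $k$-sphere.
An empty wedge of spheres is a point.

We use three standard facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1}
Let a CW complex $Y$ be the union of a subcomplex $Y'$ and of subcomplexes $Z_\alpha$ which meet each other only inside $Y'$.
If every inclusion $Z_\alpha\cap Y'\to Y'$ is null-homotopic, then $Y$ is homotopy equivalent to $Y'$ with each $Z_\alpha/(Z_\alpha\cap Y')$ attached at one point~\cite[Proposition~0.18]{Hat02}.
In particular, attaching cells along null-homotopic maps amounts to adding spheres.
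\item\label{T2}
A $(k-1)$-connected CW complex of dimension at most $k$ is homotopy equivalent to a wedge of $k$-spheres.
This follows from the theorems of Hurewicz and Whitehead; for $k=0$, the hypothesis is that the complex is nonempty and discrete.
\item\label{T3}
An order-preserving map $f$ between posets is a homotopy equivalence if $f^{-1}(\{c':c'\leq c\})$ is contractible for every $c$~\cite[Proposition~1.6]{Qui78}.
\end{enumerate}

We denote by $\Sk_k$ the complex of all cells of dimension at most $k$ of the ambient space $\bbR^N$.
It is $(k-1)$-connected, hence a wedge of $k$-spheres, and this wedge is nontrivial if $k<N$.

\begin{lemm}[Projection]
\label{lem:proj}
Let $Y\subseteq\bbR^N\times\bbR$ be a cubical complex and let $\pi$ be the projection onto $\bbR^N$.
Assume that $I(c)=\{t: c\times\{t\}\subseteq Y\}$ is an interval for every cell $c$ of $\pi(Y)$.
Then $\pi:Y\to\pi(Y)$ is a homotopy equivalence.
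\end{lemm}

\begin{proof}
The preimage of $c$ is the union of the sets $c'\times I(c')$ over the faces $c'$ of $c$, and $I(c)\subseteq I(c')$.
Moving the last coordinate to the nearest point of $I(c)$ retracts this union by deformation onto the convex set $c\times I(c)$.
We conclude by applying~\ref{T3} to the posets of cells.
\end{proof}

\begin{lemm}[Cylinder]
\label{lem:cyl}
Let $Y_0\subseteq Y_1$ be cubical complexes, with $Y_1$ nonempty, such that every cell of $Y_1\setminus Y_0$ has its boundary in $Y_0$.
Then $(Y_1\times\bbZ)\cup(Y_0\times\bbR)$ is obtained from $Y_1$ by adding infinitely many $k$-spheres for each $k$-cell of $Y_1\setminus Y_0$.
\end{lemm}

\begin{proof}
The projection of $(Y_1\times\{0\})\cup(Y_0\times\bbR)$ onto $Y_1$ is a homotopy equivalence.
The remaining cells are the $c\times\{n\}$ with $c\in Y_1\setminus Y_0$ and $n\neq0$.
The boundary of such a cell is null-homotopic in this subcomplex, because its projection bounds $c$.
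We conclude by~\ref{T1}.
\end{proof}

Given positive numbers $\gamma=(\gamma_1,\dots,\gamma_N)$, let $G(\gamma,\omega)\subseteq\bbR^N$ be the periodic complex formed by all the cells $[\bfz,T]$ with $\gamma(T)<\omega$.

\begin{lemm}
\label{lem:grid}
For $\omega>0$, the complex $G(\gamma,\omega)$ is obtained from a point by adding spheres.
There are infinitely many $k$-spheres if some set $T$ of $k+1$ indices satisfies
\begin{equation}
\label{eq:minimal}
\gamma(T)-\min_{i\in T}\gamma_i\ <\ \omega\ \leq\ \gamma(T),
\end{equation}
and there is none otherwise.
\end{lemm}

\begin{proof}
Assume that $\gamma_N$ is the smallest number, and let $\gamma'=(\gamma_1,\dots,\gamma_{N-1})$.
Lemma~\ref{lem:cyl} applies with $Y_1=G(\gamma',\omega)$ and $Y_0=G(\gamma',\omega-\gamma_N)$.
The cells of $Y_1\setminus Y_0$ are the $[\bfz,J]$ such that $T=J\cup\{N\}$ satisfies~\eqref{eq:minimal}.
The result follows by induction on $N$.
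\end{proof}

\section{Splitting off spheres along the algorithm}
\label{sec:split}

We fix $X=X(\bfv,\mu,\omega)$.
Given a state, we use the vectors $\bfb_i$ to identify $\bbZ^A$ with a sublattice of $\bbZ^d$,
so that $h(\bfx)=\sum_{i\in A}a_ix_i+\mu$ for $\bfx\in\bbZ^A$.
Let $\pi_p$ be the projection which forgets the coordinate $p$.
For $\bfy\in\bbZ^{A\setminus\{p\}}$, the heights of the points above $\bfy$ form a class modulo $a_p$,
and we let $r(\bfy)\in[0,a_p)$ be its representative.

\begin{defi}[Shadow]
The \emph{shadow} of a state is the following set of cells of $\bbR^{A\setminus\{p\}}$:
\[
Q(\omega)=\big\{[\bfy,J] : r(\bfy)+w(J)<\omega\big\}.
\]
\end{defi}

Since $r(\bfy+\bfe_j)\leq r(\bfy)+a_j$ and $w_j=a_j+s$,
\begin{equation}
\label{eq:faces}
\text{the boundary of every cell of $Q(\omega)$ lies in $Q(\omega-s)$.}
\end{equation}
In particular the shadow is a cubical complex.
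It is nonempty, because the set of heights is the same for all the states.

\begin{prop}[Projection and subtraction]
\label{prop:start}
For every index $p$, the map $\pi_p$ is a homotopy equivalence from $X$ onto $\{[\bfy,J]: r(\bfy)+v(J)<\omega\}$.
Thus $X$ is homotopy equivalent to the shadow of the initial state.
Moreover, a subtraction does not change the shadow.
\end{prop}

\begin{proof}
The cells $[\bfx,J]$ of $X$ above $[\bfy,J]$ are those with $0\leq h(\bfx)<\omega-v(J)$,
and two consecutive ones are joined by a cell of type $J\cup\{p\}$.
So Lemma~\ref{lem:proj} applies.
A subtraction changes neither the weights nor the entries modulo $a_p$, hence it does not change $r$.
\end{proof}

The next proposition is the key step.

\begin{prop}[Change of pivot]
\label{prop:change}
Let $Q$ and $Q'$ be the shadows before and after the pivot changes from $p$ to $p'$.
Then $Q$ is obtained from $Q'$ by adding one $|J|$-sphere for each pair $\bfx\in\bbZ^A$, $J\subseteq A\setminus\{p,p'\}$ such that
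\begin{equation}
\label{eq:change}
a_{p'}\leq h(\bfx)<a_p
\qquad\text{and}\qquad
\omega-s\leq h(\bfx)+w(J)<\omega.
\end{equation}
\end{prop}

\begin{proof}
We lift the two shadows to nested complexes of $\bbR^A$.
In this proof $J$ stands for a subset of $A\setminus\{p,p'\}$ and $E$ for a subset of $\{p,p'\}$.
For $t>0$, let
\begin{align*}
D_0&=\big\{[\bfx,J\cup E] : 0\leq h(\bfx),\ \ h(\bfx)+w(J)+a(E)<\omega-s\big\},\\
D_t&=D_0\cup\big\{[\bfx,J] : 0\leq h(\bfx)<t,\ \ \omega-s\leq h(\bfx)+w(J)<\omega\big\}.
\end{align*}
The set $D_0$ is a complex because $w_j\geq a_j\geq0$.
Since $w_j=a_j+s$, each cell of $D_t\setminus D_0$ has its boundary in $D_0$. So $D_t$ is a complex too.

We claim that $\pi_p$ is a homotopy equivalence from $D_{a_p}$ onto $Q$.
The part of $D_0$ above a given cell is an interval, possibly empty, as in Proposition~\ref{prop:start}.
There are two kinds of cells.
\begin{itemize}
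\item Above $[\bfy,J\cup\{p'\}]$ there are only cells of $D_0$.
There is at least one if and only if $r(\bfy)+w(J)+a_{p'}+s<\omega$, that is, if and only if $[\bfy,J\cup\{p'\}]\in Q$.
\item Above $[\bfy,J]$, the only possible cell of $D_{a_p}\setminus D_0$ is the one with $h(\bfx)=r(\bfy)$.
If $r(\bfy)+w(J)<\omega-s$, we thus find a nonempty interval of $D_0$ and nothing else.
If $\omega-s\leq r(\bfy)+w(J)<\omega$, we find this single cell.
Otherwise we find nothing, and $[\bfy,J]\notin Q$.
\end{itemize}
The claim follows from Lemma~\ref{lem:proj}.
The definition of $D_t$ is symmetric in $p$ and $p'$, so $\pi_{p'}$ is likewise a homotopy equivalence from $D_{a_{p'}}$ onto $Q'$.

Now $D_{a_p}$ is obtained from $D_{a_{p'}}$ by attaching the cells $[\bfx,J]$ which satisfy~\eqref{eq:change}.
For such a cell, the residue of $h(\bfx)$ modulo $a_{p'}$ is at most $h(\bfx)$, so $\pi_{p'}[\bfx,J]$ is a cell of $Q'$.
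The boundary of $[\bfx,J]$ thus becomes null-homotopic in $Q'$, hence it is null-homotopic in $D_{a_{p'}}$.
We conclude by~\ref{T1}.
\end{proof}

\begin{prop}[Deletion]
\label{prop:delete}
Let $Q$ and $Q'$ be the shadows before and after a deletion.
Then $Q$ is obtained from $Q'$ by adding infinitely many $|J|$-spheres for each cell $[\bfy,J]$ of $Q'$ such that
\begin{equation}
\label{eq:delete}
\omega-s\leq r(\bfy)+w(J)<\omega.
\end{equation}
\end{prop}

\begin{proof}
The deleted index has weight $s$, and $r$ does not depend on the corresponding coordinate.
Hence $Q(\omega)=(Q'(\omega)\times\bbZ)\cup(Q'(\omega-s)\times\bbR)$.
Lemma~\ref{lem:cyl} applies thanks to~\eqref{eq:faces}.
\end{proof}

Consequently, \emph{$X$ is obtained from the shadow of any state by adding the spheres of the previous changes of pivot and deletions.}

\section{Critical hyperplanes with normal vector in $\mcF_d$}
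\label{sec:critical}

In this section $\bfv\in\mcF_d$, so the critical thicknesses are the multiples $\sigma,2\sigma,\dots,(d-1)\sigma$ of $\sigma=\|\bfv\|_1/(d-1)$.
We prove the following result in Section~\ref{subsec:orbits}.

\begin{theo}
\label{thm:critical}
Let $\bfv\in\mcF_d$, let $q\geq1$ be an integer, and let $X=X(\bfv,\mu,q\sigma)$.
\begin{enumerate}
\item For every $\mu$, the complex $X$ is homotopy equivalent to a wedge of $(q-1)$-spheres.
\item If $\mu=0$, then $X$ is contractible.
\item If the $q$ layers $X(\bfv,\mu-\ell\sigma,\sigma)$, $0\leq\ell<q$, are connected, then $X$ is contractible.
\end{enumerate}
\end{theo}

For $q=1$, the second statement says that the adjacency graph is a tree, which is known~\cite{DV12,BJJP13,DPV14}.

\subsection{A monotone form of the subtraction}

\begin{lemm}
\label{lem:squeeze}
Let $p$ be any index, let $0\leq r<v_p$ and let $p\notin J$.
Then $r+v(J)<q\sigma$ holds if $|J|<q$ and fails if $|J|>q$.
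Hence $\Sk_{q-1}\subseteq\pi_p(X)\subseteq\Sk_q$, and $X$ is $(q-2)$-connected.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:Fd} we have $r+v(J)<(|J|+1)\sigma$ and $v(J)=(|J|-u(J))\sigma\geq(|J|-1)\sigma$.
The rest follows from Proposition~\ref{prop:start}.
\end{proof}

Let now $p$ be the pivot of $\bfv$, and let $\bfv'\in\mcF_d$ be the vector obtained after one subtraction.
A prime will denote the objects attached to $\bfv'$, with the same $\mu$ and $q$.
We have $\sigma'=\sigma-v_p$, and $v_p=v'_p<\sigma'$ by Lemma~\ref{lem:Fd}.

For $\bfx\in\bbZ^d$, write $h(\bfx)=\ell(\bfx)\sigma+f(\bfx)$ with $\ell(\bfx)\in\bbZ$ and $0\leq f(\bfx)<\sigma$.
We call $\ell(\bfx)$ the \emph{level} of $\bfx$.
The \emph{digit} $\varepsilon(\bfx)$ is $1$ if $f(\bfx)\geq v_p$, and $0$ otherwise.

\begin{defi}
The map $\rho:\bbZ^d\to\bbZ^d$ replaces the coordinate $x_p$ of $\bfx$ by
\[
\langle\bfx,\one\rangle-\ell(\bfx)-\varepsilon(\bfx),
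\]
and leaves the other coordinates unchanged.
\end{defi}

We order $\bbZ^d$ coordinatewise, and we subdivide the cells by the Freudenthal triangulation,
whose simplices are the chains $\bfx_0<\dots<\bfx_k$ with $\bfx_k\leq\bfx_0+\one$.
Since $h$ is increasing, $X$ is the union of the simplices whose vertices have their levels in $\{0,\dots,q-1\}$.

\begin{prop}
\label{prop:rho}
We have $\ell'(\rho\bfx)=\ell(\bfx)$ and $f'(\rho\bfx)=f(\bfx)-\varepsilon(\bfx)v_p$.
The map $\rho$ is order-preserving, and it induces a simplicial homotopy equivalence from $X$ to $X'=X(\bfv',\mu,q\sigma')$.
\end{prop}

\begin{proof}
Since $v'_i=v_i-v_p$ for $i\neq p$, we have
\[
h'(\rho\bfx)=h(\bfx)-(\ell(\bfx)+\varepsilon(\bfx))\,v_p=\ell(\bfx)\sigma'+\big(f(\bfx)-\varepsilon(\bfx)v_p\big).
\]
The last term lies in $[0,\sigma')$ for both values of the digit, which proves the first assertion.

Next, $\ell(\bfx)+\varepsilon(\bfx)=\lfloor(h(\bfx)-v_p)/\sigma\rfloor+1$ and
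$h(\bfx)=\sigma(\langle\bfx,\one\rangle-\langle\bfx,\bfu\rangle)+\mu$.
The new coordinate is therefore
\[
\Big\lceil\langle\bfx,\bfu\rangle+\frac{v_p-\mu}{\sigma}\Big\rceil-1 .
\]
As $\bfu$ is a probability vector, $\rho$ is order-preserving and $\rho(\bfx+\one)=\rho(\bfx)+\one$.
So $\rho$ is simplicial. It preserves levels, hence it maps $X$ into $X'$.

The function $r$ is the same for $\pi_p(X)$ and $\pi_p(X')$.
For $|J|=q$, the conditions $r+v(J)<q\sigma$ and $r+v'(J)<q\sigma'$ are equivalent.
Together with Lemma~\ref{lem:squeeze}, this shows that $\pi_p(X)=\pi_p(X')$.
Finally $\pi_p\circ\rho=\pi_p$, since both maps are affine on each simplex and agree on the vertices.
Both projections are homotopy equivalences by Proposition~\ref{prop:start}, hence so is $\rho$.
\end{proof}

\subsection{Orbits of the vertices}
\label{subsec:orbits}

Iterating the algorithm gives vectors $\bfv^{(n)}$, complexes $X^{(n)}$,
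and simplicial homotopy equivalences $X=X^{(0)}\to X^{(1)}\to\cdots$.
We write $\bfx^{(n)}$ for the image of $\bfx\in\bbZ^d$ after $n$ steps.

\begin{lemm}
\label{lem:merge}
If $\bfx\leq\bfy\leq\bfx+\one$ and $\ell(\bfx)=\ell(\bfy)$, then $\bfx^{(n)}=\bfy^{(n)}$ for all large $n$.
\end{lemm}

\begin{proof}
Otherwise $\bfx^{(n)}<\bfy^{(n)}$ for all $n$.
These two points have the same level, and their heights differ by at least the smallest entry of $\bfv^{(n)}$.
So the digit of $\bfy^{(n)}$ is $1$ for every $n$.
By Proposition~\ref{prop:rho}, $f(\bfy)$ is at least the sum of the entries of all the successive pivots.
This sum is $\sigma$, a contradiction.
\end{proof}

\begin{lemm}
\label{lem:positive}
If $\mu=0$ and $\ell(\bfx)\geq0$, then $\bfx^{(n)}\geq\mathbf 0$ for all large $n$.
\end{lemm}

\begin{proof}
The maps $\rho$ fix $\mathbf 0$ and are order-preserving, so it is enough to find one such $n$.
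Assume that the smallest coordinate $M_n$ of $\bfx^{(n)}$ is negative for every $n$.
The height of $\bfx^{(n)}$ is nonnegative, so $\bfx^{(n)}$ also has a positive coordinate.
Let $\tau_n=\langle\bfx^{(n)},\one\rangle-\ell(\bfx)$.
Since $\mu=0$ and the level is preserved, we have $\tau_n\geq\langle\bfx^{(n)},\bfu^{(n)}\rangle>M_n$, that is,
\[
\tau_n\geq M_n+1 .
\]
Step $n$ overwrites the pivot coordinate with $\tau_n$ or $\tau_n-1$, and $\tau_{n+1}-\tau_n$ is the change in this coordinate.
In particular $M_n$ is nondecreasing. We discard the first steps and assume that it is a constant $M$.

Call step $n$ \emph{tight} if $\tau_n=M+1$.
At a tight step the new coordinate is $M$ or $M+1$, and it is not less than the old one because $\tau_{n+1}\geq M+1$.
So either this step turns a coordinate $M$ into $M+1$, or it changes nothing and the next step is tight as well.

The value $M$ can only be written at a tight step, so it never overwrites another value.
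Hence the number of coordinates equal to $M$ is nonincreasing, and we may assume that it is constant too.
One of these coordinates eventually becomes the pivot. It keeps the value $M$, so this step is tight.
From then on, all the steps are tight and change nothing.
Every index is the pivot of one of them, so all the coordinates are at most $M+1\leq0$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
1. Let $\Lambda$ be the direct limit of the simplicial complexes $X^{(n)}$.
Its vertices are the vertices of all the $X^{(n)}$, two of them being identified when their images eventually coincide.
Its simplices are the images of the simplices of the $X^{(n)}$.

Every finite subcomplex $Z$ of $\Lambda$ lifts simplicially to $X^{(n)}$ for $n$ large.
If $Z$ contains the image of a finite subcomplex $Z_0$ of some $X^{(n_0)}$, then, for $n$ still larger,
the composition $Z_0\to Z\to X^{(n)}$ agrees with the map $X^{(n_0)}\to X^{(n)}$.
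It follows that the homotopy groups of $\Lambda$ are the direct limits of those of the $X^{(n)}$.
By Proposition~\ref{prop:rho} and Whitehead's theorem, $X\to\Lambda$ is a homotopy equivalence.

By Lemma~\ref{lem:merge}, applied to each $\bfv^{(n)}$, a simplex of $\Lambda$ has at most one vertex in each level.
Hence $\Lambda$ has dimension at most $q-1$.
It is $(q-2)$-connected by Lemma~\ref{lem:squeeze}, and we conclude by~\ref{T2}.

2. Let $\mu=0$. The set $X^{(n)}\cap\bbR^d_{\geq0}$ is a union of boxes with a corner at the origin, so it is contractible.
By Lemma~\ref{lem:positive}, any finite subcomplex of $X$ is mapped into this set for $n$ large.
Since $X\to X^{(n)}$ is a homotopy equivalence, every map from a sphere to $X$ is null-homotopic.
So $X$ is contractible.

3. If the layers are connected, Lemma~\ref{lem:merge} shows that the image of $X$ in $\Lambda$ has at most $q$ vertices.
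This image carries no nonzero reduced $(q-1)$-cycle.
Hence $\rH_{q-1}(X)=0$, and the wedge of the first statement is empty.
\end{proof}

\section{The homotopy type at every thickness}
\label{sec:main}

We go back to an arbitrary complex $X=X(\bfv,\mu,\omega)$.
By Section~\ref{sec:split}, it remains to locate the spheres which are split off, and to understand the shadow after many rounds.

\subsection{Technical lemmas}

Let $e$ be the final size of $A$, so that $e=1$ if $\bfv$ is rational and $e=|P|+m$ otherwise.

\begin{lemm}
\label{lem:where}
Let $0\leq k\leq d-2$.
\begin{enumerate}
\item If a change of pivot or a deletion adds a $k$-sphere, then $\omega\leq\Omega_k$, and the inequality is strict if $\bfv$ is irrational.
\item Assume that $k+1\geq e$. If $\Omega_{k-1}<\omega<\Omega_k$, or if $\bfv$ is rational and $\omega=\Omega_k$, then some deletion adds a $k$-sphere.
\end{enumerate}
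\end{lemm}

\begin{proof}
1. For a change of pivot, \eqref{eq:change} gives $\omega<(a_p+s)+w(J)$.
This is a sum of $k+1$ weights of the new state, so $\omega<\Omega_k$ by~\ref{W1}.

For the deletion of an index $i$, \eqref{eq:delete} gives $\omega\leq r+w(J)+s$, where $r<a_p$, and where $r\leq a_p-g$ if $\bfv$ is rational.
Assume first that some $j\notin J\cup\{p\}$ has a positive entry.
The pivot has the smallest positive entry during the deletions, so $r+s<w_j$ and $\omega<w(J\cup\{j\})\leq\Omega_k$.
If there is no such $j$, then the weights indexed by $J$ are the only ones which can still increase.
By~\ref{W2}, the limits of the $k+1$ weights indexed by $J\cup\{i\}$ have sum $w(J)+s+a_p-g$.
This sum is at most $\Omega_k$, and the result follows.

2. Consider the deletion after which $|A|=k+1$, and let $J=A\setminus\{p\}$ at that moment.
The weights indexed by $J$ are at least $s$, and the other ones are final and at most $s$.
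Hence $\theta_{k+1}=s$ and, by~\ref{W2}, $\Omega_{k-1}=w(J)+a_p-g$.
If $\bfv$ is rational, then $r$ takes the value $a_p-g$, for which~\eqref{eq:delete} reads $\Omega_{k-1}<\omega\leq\Omega_k$.
If $\bfv$ is irrational, then $r$ takes values arbitrarily close to $a_p$, and these satisfy~\eqref{eq:delete} when $\Omega_{k-1}<\omega<\Omega_k$.
\end{proof}

Assume now that $\bfv$ is irrational, and consider a state so late that $A=C\cup P$ and that the pivot stays in $C$ from then on.
Its shadow $Q$ lies in $\bbR^{m-1}\times\bbR^P$.
Let $G=G((w_i)_{i\in P},\omega)$, which is a point if $P$ is empty.
For a cell $c=[\bfz,T]$ of $G$, we set
\[
\eta_c=\omega-w(T)>0,\qquad
q_c=\lceil\eta_c/\sigma\rceil,\qquad
F_c=\big\{[\bfy,J]\subseteq\bbR^{m-1} : r(\bfy,\bfz)+w(J)<\eta_c\big\}.
\]
Then $Q$ is the union of the sets $F_c\times c$.

\begin{lemm}[Late shadows]
\label{lem:late}
After sufficiently many rounds, the following holds for all cells $c=[\bfz,T]$ of $G$.
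\begin{enumerate}
\item If $\eta_c<q_c\sigma$, then $F_c=\Sk_{q_c-1}$.
\item If $\eta_c=q_c\sigma$, then $F_c$ is the projection along $p$ of $X(\mathbf a_C,h(\bfz),q_c\sigma(\mathbf a_C))$, to which it is homotopy equivalent.
\end{enumerate}
Moreover, $Q$ is homotopy equivalent to $G$ with, for each cell $c$, the $(\dim c)$-fold suspension of $F_c$ attached at one point.
In particular $Q$ is obtained from $G$ by adding spheres.
\end{lemm}

\begin{proof}
As the number of rounds grows, $r+w(J)$ tends uniformly to $|J|\sigma$.
There are finitely many values of $\eta_c$, so the first statement holds eventually.

If $\eta_c=q_c\sigma$, then, since $\sigma(\mathbf a_C)=\sigma-s$, the condition defining $F_c$ reads
\[
r+a(J)+(|J|-q_c)s<q_c\,\sigma(\mathbf a_C).
\]
By Lemma~\ref{lem:squeeze} applied to $\mathbf a_C\in\mcF_m$, dropping the term $(|J|-q_c)s$ does not change this condition.
The second statement then follows from Proposition~\ref{prop:start}.

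In both cases $\Sk_{q_c-1}\subseteq F_c\subseteq\Sk_{q_c}$, and $F_c$ is homotopy equivalent to a wedge of $(q_c-1)$-spheres;
in the second case this is Theorem~\ref{thm:critical}.
As $\Sk_{q_c}$ is $(q_c-1)$-connected, $F_c$ can be contracted to the origin inside $\Sk_{q_c}$ by a homotopy which fixes the origin.
The passive weights are at least $\sigma$, so every proper face $c'$ of $c$ satisfies $q_{c'}\geq q_c+1$, and thus $F_{c'}\supseteq\Sk_{q_c}$.

Let $Q_i$ be the union of $\{\mathbf 0\}\times G$ and of the $F_c\times c$ with $\dim c\leq i$, so that $Q_{-1}=\{\mathbf 0\}\times G$ and $Q_{|P|}=Q$.
If $\dim c=i$, then
\[
(F_c\times c)\cap Q_{i-1}=(F_c\times\partial c)\cup(\{\mathbf 0\}\times c).
\]
Since $\Sk_{q_c}\times\partial c\subseteq Q_{i-1}$, the above homotopy deforms this intersection into $\{\mathbf 0\}\times c$ inside $Q_{i-1}$.
So its inclusion is null-homotopic.
The quotient of $F_c\times c$ by this intersection is the $i$-fold reduced suspension of $F_c$, a wedge of spheres of dimension $q_c-1+i$.
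We conclude by~\ref{T1} and induction on $i$.
\end{proof}

\subsection{Wedges of spheres and critical thicknesses}

Recall that $\mu=0$ when $\bfv$ is rational.

\begin{theo}
\label{thm:main}
Let $d\geq2$, $\bfv\in\bbR^d_{>0}$, $\omega>0$ and $X=X(\bfv,\mu,\omega)$.
Every connected component of $X$ is homotopy equivalent to a wedge of spheres.
Moreover, the following holds for $0\leq k\leq d-2$.
\begin{enumerate}
\item If $\omega>\Omega_k$, then $X$ is $k$-connected.
\item If $\Omega_{k-1}<\omega<\Omega_k$, then $\rH_k(X)\neq0$.
\item Let $\omega=\Omega_k$. If $\bfv$ is rational, or if $\bfv$ is irrational and $k<|P|$, then $\rH_k(X)\neq0$.
\item Let $\omega=\Omega_k$ and let $\bfv$ be irrational. If $k\geq|P|+m-2$, or if $P=\varnothing$ and $\mu=0$, then $X$ is $k$-connected.
\end{enumerate}
\end{theo}

\begin{proof}
Let $Q$ be the shadow of the last state if $\bfv$ is rational, in which case it is a point.
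Otherwise let $Q$ be the shadow of a sufficiently late state.
By Section~\ref{sec:split}, $X$ is obtained from $Q$ by adding spheres.
By Lemmas~\ref{lem:late} and~\ref{lem:grid}, $Q$ is obtained from a point by adding spheres.
This proves the first assertion.

We now prove 1 and 4.
By Lemma~\ref{lem:where}, the spheres added to $Q$ have dimension greater than $k$, so it is enough to show that $Q$ is $k$-connected.
We may assume that $\bfv$ is irrational.
\begin{itemize}
\item If $\omega>\Omega_k$, we may assume that $a_p<\omega-\Omega_k$. Then $Q\supseteq\Sk_{k+1}$ by~\ref{W1}, so $Q$ is $k$-connected.
\item If $\omega=\Omega_k$ and $k\geq|P|+m-2$, then \ref{W2} gives
$r+w(A\setminus\{p\})<a_p+w(A\setminus\{p\})=\Omega_{e-2}\leq\omega$. So $Q$ is the whole space.
\item If $\omega=\Omega_k$, $P=\varnothing$, $\mu=0$ and $k<m-2$, then $\omega=(k+1)\sigma$.
By Lemma~\ref{lem:late}, $Q$ is homotopy equivalent to $X(\mathbf a_C,0,(k+1)\sigma(\mathbf a_C))$, which is contractible by Theorem~\ref{thm:critical}.
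\end{itemize}

It remains to prove 2 and 3. We distinguish three cases according to the origin of $\theta_{k+1}$.
\begin{itemize}
\item If $k+1\geq e$, which includes all rational vectors, then Lemma~\ref{lem:where} provides a $k$-sphere.
\item If $k+1\leq|P|$, let $T$ index the $k+1$ largest passive weights.
Condition~\eqref{eq:minimal} reads $\Omega_{k-1}<\omega\leq\Omega_k$, so $\rH_k(G)\neq0$ by Lemma~\ref{lem:grid}.
This group is a direct summand of $\rH_k(X)$.
\item If $|P|<k+1<e$, only statement 2 is concerned. Let $q=k+1-|P|$, so that $1\leq q\leq m-1$.
We have $(q-1)\sigma<\omega-w(P)<q\sigma$.
Hence $G$ has a cell $c$ of dimension $|P|$, and $F_c$ is the $(q-1)$-skeleton of $\bbR^{m-1}$, a nontrivial wedge of $(q-1)$-spheres.
Its $|P|$-fold suspension provides $k$-spheres by Lemma~\ref{lem:late}.\qedhere
\end{itemize}
\end{proof}

\begin{exam}
The complex $X$ is homotopy equivalent to a subcomplex of $\bbR^{d-1}$, so it is contractible as soon as it is $(d-2)$-connected.
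For $\bfv=(8,9,11,12,14)$ and $\mu=0$, Example~\ref{ex:spectra} shows that $X$ is connected if and only if $\omega>16$,
simply connected if and only if $\omega>30$, $2$-connected if and only if $\omega>42$, and contractible if and only if $\omega>53$.
\end{exam}

\begin{rema}
\label{rem:left}
For $k=0$ and $\mu=0$, statements 3 and 4 say that the hyperplane is connected at its connecting thickness if and only if $\bfv$ is irrational with no passive index.
For $d=3$, this means that $\bfv\in\mcF_3$, or that one entry vanishes and leaves two rationally independent ones.
These are the two conditions of~\cite{BJJP13}.

Statements 3 and 4 cover all $k$ and all $\mu$ when $\bfv$ is rational or $m=2$, hence for almost every $\bfv$.
They do not decide whether $X$ is $k$-connected at $\omega=\Omega_k$ when $|P|\leq k<|P|+m-2$, unless $P=\varnothing$ and $\mu=0$.
Lemma~\ref{lem:late} reduces this case to the complexes of Theorem~\ref{thm:critical} with general intercepts, for which we give no closed criterion.
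Already for $k=0$, the answer depends on the intercept~\cite{DLV19}.
\end{rema}

\subsection{Betti numbers}

We finally count the spheres.
Let $t_+=\max(t,0)$. For $k\geq0$ we set
\[
\beta_k(\omega)=\sum_{\substack{T\subseteq\{1,\dots,d-1\}\\ |T|\in\{k,\,k+1\}}}\big(\omega-\theta(T)\big)_+
\ -\sum_{\substack{S\subseteq\{1,\dots,d\}\\ |S|=k+1}}\big(\omega-v(S)\big)_+ .
\]
For a complex $Y\subseteq\bbR^d$, let $Y^R$ be the subcomplex of cells contained in the ball of radius $R$ centered at the origin.

\begin{theo}
\label{thm:betti}
Assume that the algorithm performs no deletion, which is the case if the entries of $\bfv$ are rationally independent.
Let $X=X(\bfv,\mu,\omega)$ and $k\geq0$.
\begin{enumerate}
\item We have
\[
\lim_{R\to\infty}\frac{\operatorname{rank}H_k(X^R)}{\text{number of vertices of }X^R}=\frac{\beta_k(\omega)}{\omega}.
\]
\item Assume that $\omega$ is none of the finitely many sums $\theta(T)$.
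Then $\rH_k(X)$ has infinite rank if $\beta_k(\omega)>0$ or if some set $T$ of $k+1$ indices satisfies $\theta(T)-\min_{i\in T}\theta_i<\omega<\theta(T)$.
It is zero otherwise.
\end{enumerate}
\end{theo}

\begin{proof}
Give the pivot the weight $w_p=a_p$, and consider the quantity $\Phi=\sum_{|S|=k+1}(\omega-w(S))_+$, where $S\subseteq\{1,\dots,d\}$.
Subtractions do not change $\Phi$.
A change of pivot replaces $(w_p,w_{p'})=(a_p,a_{p'}+s)$ by $(a_p+s,a_{p'})$, so it only affects the sets $S$ containing exactly one of $p$ and $p'$.
For each set $J$ of $k$ other indices, with $\eta=\omega-w(J)$, it adds to $\Phi$ the amount
\[
(\eta-a_{p'})_+-(\eta-a_p)_+-(\eta-s-a_{p'})_++(\eta-s-a_p)_+ .
\]
This is the length of $[a_{p'},a_p)\cap[\eta-s,\eta)$, which is the interval of heights allowed by~\eqref{eq:change}.
The vector of weights is initially $\bfv$, and up to order it tends to $(\theta_1,\dots,\theta_{d-1},0)$.
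Hence $\beta_k(\omega)$ is the total length of these intervals, over all changes of pivot and all $J$ with $|J|=k$.

1. By Weyl's equidistribution theorem, the number of integer points of the ball with height in a given bounded interval $I$ is
$\kappa R^{d-1}(|I|+o(1))$, where $\kappa>0$ depends only on $\bfv$.

Fix a number $n$ of rounds; the implied constants below depend on it.
We repeat the arguments of Section~\ref{sec:split} with $X$ and the complexes $D_t$, seen in $\bbR^d$, replaced by their truncations.
Lemma~\ref{lem:proj} still applies, because the ball is convex.
These complexes lie at bounded distance from the hyperplane $h=0$,
so only $O(R^{d-2})$ of their cells lie within a given distance of the boundary of the ball.
The cells above a given cell of a shadow are at bounded distance from each other.
Hence, when two of the complexes have the same projection, the projections of their truncations differ by $O(R^{d-2})$ cells.
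For the same reason, the null-homotopies of Proposition~\ref{prop:change} still exist for all but $O(R^{d-2})$ cells.

Adding or removing a cell changes a Betti number by at most $1$. We thus get
\[
\operatorname{rank}H_k(X^R)=\kappa R^{d-1}(L_n+o(1))+b,
\]
where $L_n$ is the total length of the intervals met in the first $n$ rounds, and $b$ is the $k$th Betti number of the truncated last shadow.
Counting the cells of this shadow gives $0\leq b\leq2^d\kappa R^{d-1}(a_p+o(1))$.
We divide by the number $\kappa R^{d-1}(\omega+o(1))$ of vertices, and we let $R$ and then $n$ tend to infinity.
The result follows, since $L_n\to\beta_k(\omega)$ and $a_p\to0$.

2. The weights tend to the $\theta_i$ and $r$ tends uniformly to $0$.
So the shadow of a late state is $G(\theta,\omega)$, up to the order of the coordinates, and its spheres are given by Lemma~\ref{lem:grid}.
If $\beta_k(\omega)>0$, one of the above intervals has positive length.
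It contains infinitely many heights, so the corresponding change of pivot adds infinitely many $k$-spheres.
If $\beta_k(\omega)=0$, all these half-open intervals are empty, and no change of pivot adds a $k$-sphere.
\end{proof}

Together with Theorem~\ref{thm:main}, the second statement gives the homotopy type of $X$ in closed form
for every totally irrational $\bfv$ and all but finitely many thicknesses $\omega>\theta_1$.

\begin{exam}
Let $\bfv\in\mcF_d$, let $1\leq q\leq d-1$, and let $(q-1)\sigma<\omega<q\sigma$.
For $k\geq q$, the first sum in $\beta_k(\omega)$ vanishes, so $\beta_k(\omega)=0$ and $\rH_k(X)=0$.
Since $X$ is $(q-2)$-connected, it is a wedge of infinitely many $(q-1)$-spheres.
If $\mu=0$, all these spheres disappear exactly at $\omega=q\sigma$, where $X$ is contractible by Theorem~\ref{thm:critical}.
\end{exam}

\end{document}
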